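\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{pro}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{\sc Definition}
\newtheorem{exa}[thm]{\it Example}
\newtheorem*{exa*}{\it Example}
\newtheorem*{rem*}{\it Remark}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ii{{\mathcal I}}
\def\Jj{{\mathcal J}}
\def\Oo{{\mathcal O}}
\def\Pp{{\mathcal P}}
\def\aaa{{\mathfrak a}}
\def\bbb{{\mathfrak b}}
\def\mmm{{\mathfrak m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\trdeg}{trdeg}

\title{\sc Log-canonical thresholds and iterated weighted blow-ups}
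\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, once a single coordinate is added to the ambient space,
every divisor over a point of a complex variety of dimension $d\geq2$
is extracted by at most $d-1$ \'etale-local weighted blow-ups.  This is
the number conjectured by Ishii for minimal log discrepancies, and her
conjecture follows for pairs with a smooth boundary component of
coefficient one.  Without the additional coordinate, one Newton
polyhedron gives the log-canonical threshold in $n$ variables up to the
sharp factor $n/2$, while the exact value may require about
$\sqrt{2n}$ weighted blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a point of a smooth complex variety of dimension $n$ and let
$\aaa$ be a non-zero ideal vanishing at $P$.  Each system of local
parameters $\Pp$ gives a term ideal $\aaa_\Pp\supset\aaa$.  Its
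log-canonical threshold is read off a Newton polyhedron and bounds
$\lct(\aaa;P)$ from above.  For a curve on a surface, Aprodu and Naie
\cite{AN} show by means of Enriques diagrams that the bound is exact
for a suitable $\Pp$; see also the earlier work of Varchenko \cite{Va}
and \cite[Theorem 6.40]{KSC}.  In geometric terms, one weighted blow-up
computes the threshold.  Kawakita \cite{Ka} proves more: on a smooth
surface, every divisor computing the minimal log discrepancy of a
log-canonical pair comes from one weighted blow-up.

These statements fail for $n=3$ \cite[Exercise 6.45]{KSC}, and they fail
for the higher jumping numbers already when $n=2$ \cite{AN}.  Weighted
blow-ups must then be iterated, and the question is how many are
needed.  Ishii \cite[Conjecture 1.3]{Is} conjectures that every minimal
log discrepancy on a smooth $n$-fold is computed by a divisor obtained
by at most $n-1$ of them.  She proves this for $n=3$ under a generality
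assumption on the ideal.

Our purpose is to show that, in characteristic zero, Ishii's bound holds
in every dimension and for every divisor, provided the blow-ups are
performed in an ambient space with one coordinate to spare.  We use the
following terminology.

\begin{definition}\label{d:tower}
A {\it tower of height $k$} over a smooth variety $M$ is a sequence
\[
  M_k\to U_{k-1}\to M_{k-1}\to\cdots\to M_1\to U_0\to M_0=M
\]
in which each $U_j$ is smooth, $U_j\to M_j$ is \'etale and
$M_{j+1}\to U_j$ is a weighted blow-up.  The {\it depth} of a divisor
$E$ over $M$ is the least height of a tower whose last exceptional
divisor induces the valuation $\ord_E$.  If $E$ is a divisor over a
subvariety $X\subset M$, the tower {\it extracts} $E$ if the centre of
$E$ on the strict transform of $X$ is a divisor (see \S\ref{ss:arc}).
\end{definition}

The \'etale maps correspond to the extensions of residue fields that are
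part of the definition of a weighted blow-up in \cite{Is}.

\begin{thm*}[\ref{th:theResult}]
Let $X$ be a subvariety of dimension $d\geq2$ of a smooth complex
variety $M$, and let $E$ be a divisor over $X$ centred at a closed
point.  Then $E$ is extracted from $X\times\{0\}\subset M\times\AA^1$ by
a tower of height at most $d-1$.
\end{thm*}

No assumption is made on the singularities of $X$.  For $X=M$ the
theorem says that Ishii's conjecture becomes true when the intermediate
models are allowed to be singular hypersurfaces.  Her conjecture as
stated follows for pairs with a smooth boundary component of coefficient
one (Corollary \ref{c:ishii}).  We do not prove it for arbitrary pairs,
and we do not treat positive characteristic.

Two further results describe what happens when no coordinate is added.
Theorem \ref{th:one} extends the result of \cite{AN} to all dimensions
as the sharp inequality
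\[
  \lct(\aaa;P)\leq\inf_\Pp\lct(\aaa_\Pp)\leq\frac n2\,\lct(\aaa;P).
\]
Theorem \ref{th:lower} shows that no fixed number of iterations removes
the error.  There is an isolated hypersurface singularity whose
threshold is computed by a unique divisor, of depth greater than
$\sqrt{2n}-3/2$.  Moreover, any bound valid for {\it all} the computing
divisors, as in Kawakita's theorem, is at least $n/2$.

That a divisor is reached by repeatedly blowing up its centre is a
classical lemma of Zariski \cite[Lemma 2.45]{KM}, which gives no bound
in terms of the dimension.  The idea of turning a function into an
additional coordinate comes from Goldin and Teissier \cite{GT}.  There,
and in Tevelev's work \cite{Te}, one toric morphism is used and the
number of new coordinates depends on the singularity.

The main theorem is proved in \S\ref{s:last}.  The spare coordinate lets
the first blow-up produce a uniformizing parameter for $E$, and each
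later blow-up then raises the dimension of the centre.  The case of one
Newton polyhedron is treated in \S\ref{s:one}, and the lower bounds in
\S\ref{s:lower}.

\section{Preliminaries and notation}

\subsection{Log discrepancies and thresholds}
Varieties are irreducible and defined over $\CC$.  For a divisor $E$
over a smooth variety $X$, appearing on a model $Y$, we put
$A_X(E)=1+\ord_EK_{Y|X}$.  We extend $A_X$ by homogeneity to the
positive multiples of $\ord_E$, the {\it divisorial valuations}.  Then
\[
  \lct(\aaa;P)=\min_E\frac{A_X(E)}{\ord_E\aaa},\qquad
  \Jj(\xi\cdot\aaa)_P=\{g\mid \ord_Eg+A_X(E)>\xi\ord_E\aaa
  \text{ for all }E\},
\]
where $E$ runs over the divisors whose centre contains $P$.

An $\RR$-ideal is a formal product of non-zero ideals with positive real
exponents.  Its minimal log discrepancy $\mld(P;X,\aaa)$ is the infimum
of $A_X(E)-\ord_E\aaa$ over the divisors centred at $P$.  Such a divisor
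{\it computes} it if it attains the infimum or, when the infimum is
$-\infty$, gives a negative value.

We use the following standard facts, see \cite{KM,La,DK}.
\begin{enumerate}
\item[(A)] If $\pi:Y\to X$ is a dominant generically finite morphism of
smooth varieties and $w$ is a divisorial valuation centred on $Y$, then
its restriction $v$ to $\CC(X)$ is divisorial and
$A_X(v)=A_Y(w)+w(\Jac\pi)$.
\item[(B)] If $v$ is a divisorial valuation centred on $\AA^n$ and
$r\leq n$, then $A_{\AA^n}(v)\geq v(z_1)+\cdots+v(z_r)$.  Equality holds
exactly when $v$ is monomial, with weight $0$ on $z_{r+1},\ldots,z_n$.
\item[(C)] The threshold does not increase under specialization, or
under restriction to a smooth subvariety.  Furthermore
$\lct(\aaa+\mmm_P^N;P)\leq\lct(\aaa;P)+n/N$.
\end{enumerate}

\subsection{Term ideals}
The term ideal $\aaa_\Pp$ is generated by the monomials that occur in
the Taylor expansions of the elements of $\aaa$ with respect to $\Pp$.
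By Howald's formula \cite{Ho}, $\lct(\aaa_\Pp)$ is the infimum of
$(w_1+\cdots+w_n)/w(\aaa)$ over the valuations $w$ that are monomial in
$\Pp$ with positive weights $w_i$.

\subsection{Weighted blow-ups}
Let $y_1,\ldots,y_c$ be functions on a smooth variety $U$ whose common
zero locus is irreducible and whose differentials are independent along
it.  Let $w_1,\ldots,w_c$ be positive integers with no common factor.
The weighted blow-up is $\operatorname{Proj}\bigoplus_e\Ii_e\to U$, where
$\Ii_e$ is generated by the monomials in the $y_i$ of weight $\geq e$.
Its exceptional divisor $F$ satisfies
\begin{equation}\label{eq:wbl}
  \ord_Fy_i=w_i,\qquad A_U(F)=w_1+\cdots+w_c.
\end{equation}
In \cite{Is} the $y_i$ are taken in the completed local ring of the
centre, with the residue field extended to its algebraic closure.  They
can be truncated without changing the ideals $\Ii_e$, and are then
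defined on an \'etale neighbourhood.  So these blow-ups are covered by
Definition \ref{d:tower}.  Conversely, the towers built in
\S\ref{s:last} always blow up the centre of the valuation, at a smooth
point, as required in \cite{Is}.

\subsection{The arc of a divisor}\label{ss:arc}
Let $X\subset M$ have dimension $d$, let $E$ be a divisor over $X$ and
put $v=\ord_E$.  Denote by $V$ the completion of the valuation ring of
$v$ and by $L$ its residue field, so that $\trdeg_\CC L=d-1$.  The
natural map $\gamma:\Spec V\to M$ is the {\it arc of $E$}.  If $g$ is a
function on a variety to which $\gamma$ has been lifted, $v(g)$ denotes
its order along the lift; it may be infinite.  The {\it centre} of a
lift is the image of the closed point.

A tower extracts $E$ if $\gamma$ has a lift to $M_k$ whose centre has a
closure of dimension $d-1$.  The closure of the whole lifted arc is a
component of the strict transform of $X$, and the centre is then a
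divisor on it.

\begin{exa}\label{e:useful}
The curve $f=(x^3-y^2)^2-x^5y$ is studied in \cite{AN}.  Its threshold
$5/12$ is computed by the blow-up with weights $(2,3)$.  The last
divisor $E$ of its minimal log resolution has depth $2$.  It satisfies
$v(x)=4$, $v(y)=6$, $v(f)=26$ and $A(E)=11$, and it is responsible for
the second jumping number $(11+4)/26$.
\end{exa}

\section{One Newton polyhedron}\label{s:one}

We first measure how far the best term ideal can be from $\aaa$.  The
proof applies the surface argument of \cite{Va,Ka} to a generic plane
section, and checks that the resulting change of coordinates is defined
on the whole space.

\begin{thm}\label{th:one}
Let $\aaa\subset\mmm_P$ be a non-zero ideal on a smooth variety of
dimension $n\geq2$.  Then
\[
  \inf_\Pp\lct(\aaa_\Pp)\leq\frac n2\,\lct(\aaa;P).
\]
Equality holds for the ideal of a non-degenerate quadratic form.
\end{thm}

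\begin{proof}
By (C) we may suppose that $\aaa$ is $\mmm_P$-primary, and then that $P$
is the origin of $\AA^n$.  Put $c=\lct(\aaa;P)$ and $e=\ord_P\aaa$.  If
$ce\geq2$, then $\lct(\aaa_\Pp)\leq n/e\leq nc/2$ for every $\Pp$.  So
assume that $ce<2$.

Choose linear coordinates $x_1,\ldots,x_{n-1},z$ such that $z^e$ occurs
in an element of $\aaa$.  Let $K=\CC(x_2/x_1,\ldots,x_{n-1}/x_1)$ and
$S=K[x_1,z]_{(x_1,z)}$.  This is the local ring of the generic plane
through the $z$-axis.  The threshold of $\aaa S$ is that of the
restriction of $\aaa$ to a general such plane, so it is at most $c$.
Hence there is a divisorial valuation $v$, centred at the closed point
of $S$, with
\begin{equation}\label{eq:plane}
  A_S(v)\leq c\,v(\aaa).
\end{equation}
Normalize it by $v(x_1)=1$.  If $v(z)<1$, then $v(\aaa)=e\,v(z)$ and
$A_S(v)>2v(z)$, which contradicts $ce<2$.  So $v(z)\geq1$.

For a polynomial $\varphi(x)$ vanishing at the origin, $x_1$ and
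$z-\varphi(x)$ are local parameters of $S$, so that
$v(z-\varphi)\leq A_S(v)$.  Replace $z$ by a function $z-\varphi$ of
maximal value $W\geq1$.  Let $w$ be the monomial valuation with weights
$(1,\ldots,1,W)$ in the resulting system $\Pp$.

\medskip\noindent{\it Claim.} $c\,w(\aaa)\geq1+W$.

\medskip
Suppose not.  Since $A_S(w)=1+W$, we have $v\neq w$ by
(\ref{eq:plane}).  Let $Y\to\Spec S$ be the weighted blow-up defined by
$w$, with exceptional curve $F$.  The centre of $v$ is a closed point
$Q\in F$ lying on neither axis, and both $Y$ and $F$ are regular at $Q$.
The point $Q$ corresponds to an irreducible $w$-homogeneous polynomial
$g\in\CC[x,z]$ that involves $z$ and satisfies $v(g)>w(g)$.  If
$w(g)<1+W$, then $g$ is a constant multiple of some $z-\varphi(x)$,
against the maximality of $W$.  So $w(g)\geq1+W$.

Take a polynomial $f\in\aaa$ with $w(f)=w(\aaa)$, and let $C\subset Y$
be the strict transform of $(f)$.  With respect to $c\cdot(f)$, the log
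discrepancy of $F$ is positive and that of $v$ is $\leq0$.  Therefore
$(Y,F+cC)$ is not log-canonical at $Q$.  By inversion of adjunction
\cite[Theorem 5.50]{KM}, the multiplicity $\mu$ of $C|_F$ at $Q$
satisfies $c\mu\geq1$.  But $\mu$ is the exponent of $g$ in the initial
form of $f$.  So $c\,w(\aaa)\geq c\mu\,w(g)\geq1+W$, a contradiction.

\medskip
The claim and the inequality $W\geq1$ give
\[
  \lct(\aaa_\Pp)\leq\frac{n-1+W}{w(\aaa)}
  \leq c\,\frac{n-1+W}{1+W}\leq\frac{nc}2.
\]

Finally, a non-degenerate quadratic form has threshold $1$.  Its Hessian
is non-zero in any system of parameters, so there is a permutation
$\sigma$ such that all the monomials $x_ix_{\sigma(i)}$ occur in it.
Their average weight is $\frac2n\sum w_i$, whence
$\lct(\aaa_\Pp)\geq n/2$.
\end{proof}

\section{Secant valuations and their depth}\label{s:lower}

We now construct divisors of large depth that compute thresholds.  In
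this section $X=\AA^n$ and $s_p=(4n)^{p-1}$, so that $s_1=1$ and
\begin{equation}\label{eq:growth}
  s_{p+1}>3n(s_1+\cdots+s_p).
\end{equation}

For $1\leq p\leq k$, let $a_p$ be a set of $d_p\geq0$ variables, these
sets being disjoint.  Let $\nu_p(a_p)$ be a polynomial map with values
in $\AA^n$.  Take further variables $\beta_1,\ldots,\beta_k$ and let
$\Lambda$ be an algebraic closure of $\CC(a,\beta)$.  We make two
assumptions.
\begin{enumerate}
\item[(i)] The vectors $\nu_p$ and their first partial derivatives,
$1\leq p\leq k$, form a basis of $\Lambda^n$.
\item[(ii)] For each $l<k$, the space $\Lambda^n$ is spanned by the
$\nu_p$ and their first partial derivatives for $p\leq l$, together with
the higher partial derivatives of $\nu_l$.
\end{enumerate}
Consider the arc
\begin{equation}\label{eq:arc}
  x(t)=\sum_{p=1}^kb_p\,\nu_p(a_p),\qquad b_p=\beta_pt^{s_p}.
\end{equation}
By (i), the Jacobian of the map $(a,b)\mapsto\sum b_p\nu_p(a_p)$ is
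$\prod b_p^{d_p}$ times a non-zero polynomial in $a$.  So (\ref{eq:arc})
embeds $\CC(X)$ in $\Lambda((t))$.

\begin{definition}
The restriction $v$ of $\ord_t$ to $\CC(X)$ is called a {\it secant
valuation of length $k$}.
\end{definition}

On $\CC(a,b)$, the valuation $\ord_t$ is monomial, with weight $0$ on
$a$ and weight $s_p$ on $b_p$.  Since $s_1=1$, (A) and (B) show that
$v=\ord_E$ for a divisor $E$ centred at the origin, and that
\begin{equation}\label{eq:Asecant}
  A_X(E)=\sum_{p=1}^k(d_p+1)s_p\geq s_k.
\end{equation}

\begin{pro}\label{p:depth}
A secant valuation of length $k$ has depth at least $k$.
\end{pro}

The proof rests on the next lemma.  It says that, on a model with a
small Jacobian, no smooth hypersurface follows the arc beyond its $l$th
term.

\begin{lem}\label{l:contact}
Let $\pi:U\to X$ be dominant and generically finite, with $U$ smooth.
Let $\gamma:\Spec\Lambda[[t]]\to U$ be a lift of \textup{(\ref{eq:arc})}
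and put $J=\ord_t\Jac\pi$.  Let $y$ be a function that is regular at the
centre of $\gamma$ and whose differential does not vanish there.  If
$l<k$ and $s_l>3J$, then $\ord_ty\leq s_l$.
\end{lem}

\begin{proof}
The lift embeds $\CC(U)$ in $\Lambda((t))$.  The derivations
$\partial_i=\partial/\partial x_i$ extend to $\CC(U)$, and they become
regular vector fields near the centre after multiplication by a local
Jacobian determinant $g$.  By induction on $|\alpha|\geq1$, the function
$g^{2|\alpha|-1}\partial^\alpha y$ is regular.  So
\begin{equation}\label{eq:derivatives}
  \ord_t\partial^\alpha y\geq-(2|\alpha|-1)J.
\end{equation}
There is a vector field $\eta$, regular at the centre, with
$1=\eta y=\sum\eta(x_i)\,\partial_iy$.  Hence some component of
$\nabla y=(\partial_1y,\ldots,\partial_ny)$ has order $\leq0$.

Suppose that $\ord_ty>s_l$.  The partial derivatives with respect to $a$
and $\beta$ extend to $\Lambda$.  They act on $\Lambda((t))$
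coefficientwise, and so they do not lower the order.  By the chain rule,
for a variable $a'$ belonging to $a_p$,
\[
  \beta_p\frac{\partial y}{\partial\beta_p}
  =b_p\,\langle\nu_p,\nabla y\rangle,\qquad
  \frac{\partial y}{\partial a'}
  =b_p\,\Big\langle\frac{\partial\nu_p}{\partial a'},\nabla y\Big\rangle.
\]
For $p\leq l$, both scalar products therefore have positive order.

Now let $D$ be a partial derivative of higher order in the variables
$a_l$.  Then $Dy-b_l\langle D\nu_l,\nabla y\rangle$ is a
$\Lambda$-linear combination of terms $b_l^r\,\partial^\alpha y$ with
$|\alpha|=r\geq2$.  By (\ref{eq:derivatives}), each of them has order at
least
\[
  rs_l-(2r-1)J\geq s_l+(r-1)(s_l-3J)>s_l.
\]
So $\langle D\nu_l,\nabla y\rangle$ has positive order too.  By (ii),
all the components of $\nabla y$ have positive order, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:depth}]
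Suppose that $v$ is induced by the last exceptional divisor $F_h$ of a
tower of height $h<k$.  The maps of the tower are birational or \'etale,
so $\CC(M_h)/\CC(X)$ is unramified at $\ord_{F_h}$.  As $\Lambda$ is
algebraically closed, Hensel's lemma extends the embedding of $\CC(X)$
in $\Lambda((t))$ to $\CC(M_h)$, in such a way that $\ord_t$ restricts
to $\ord_{F_h}$.  Thus the arc lifts to the whole tower.  Its centre on
each $M_j$ is a smooth point: for $j<h$ it lies in the image of $U_j$,
and for $j=h$ it is the generic point of $F_h$.

Let $J_j$ be the order along the arc of the Jacobian of $M_j\to X$.  For
$j<h$ it is also the order of the Jacobian of $U_j\to X$.  We show by
induction that
\[
  J_j\leq n(s_1+\cdots+s_j).
\]
We have $J_0=0$.  Assume the bound for some $j<h$, and let
$M_{j+1}\to U_j$ be given by functions $y_i$ and weights $w_i$, with
exceptional divisor $F_{j+1}$.  If the centre is not in the common zero
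locus of the $y_i$, then $J_{j+1}=J_j$.  Otherwise (\ref{eq:growth}) and
Lemma \ref{l:contact}, applied with $l=j+1$, give
$\ord_ty_i\leq s_{j+1}$.  By (\ref{eq:wbl}),
\[
  J_{j+1}-J_j=\Big(\sum_iw_i-1\Big)\ord_tF_{j+1}
  \leq\sum_i\ord_ty_i\leq ns_{j+1}.
\]
This completes the induction.  By (A) and (\ref{eq:growth}) we get
$A_X(E)=J_h+1<s_k/3+1<s_k$, which contradicts (\ref{eq:Asecant}).
\end{proof}

We apply the proposition to symmetric and to Hankel matrices.  The use
of elementary divisors below follows the usual computation of
determinantal thresholds, see \cite{Do}.

\begin{thm}\label{th:lower}
Let $n\geq3$.
\begin{enumerate}
\item Let $k$ be the largest integer with $k(k+1)/2\leq n$, so that
$k>\sqrt{2n}-3/2$.  There is a hypersurface in $\AA^n$, with an isolated
singularity at the origin, whose log-canonical threshold is computed by
exactly one divisor.  This divisor has depth at least $k$.
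\item There is a hypersurface in $\AA^n$ whose log-canonical threshold
is computed by a divisor centred at the origin of depth at least $n/2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $\AA^n$ as the product of the space of quadratic forms $Q$ in
$\xi_1,\ldots,\xi_k$ and of $\AA^e$, with coordinates $z_1,\ldots,z_e$.
Put $\ell_p=\xi_p+\sum_{q>p}a_{pq}\xi_q$ and
\[
  \nu_1=(\ell_1^2;\,a'_1,\ldots,a'_e),\qquad
  \nu_p=(\ell_p^2;\,0)\quad\text{for }p\geq2.
\]
The forms $\ell_p^2$ and $\ell_p\xi_q$, $q>p$, are triangular with
respect to the monomials $\xi_p\xi_q$.  This gives (i).  The second
derivatives of $\nu_l$ supply the monomials $\xi_q\xi_{q'}$ with
$q,q'>l$, and this gives (ii).

Let $v$ be the corresponding secant valuation.  Let $I_j$ be the ideal
of $j\times j$ minors of $Q$, and put $\sigma_j=s_1+\cdots+s_j$.  Then
$v(I_j)=\sigma_j$ and $v(z_i)=1$.  By (\ref{eq:Asecant}),
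$A_X(v)=\sigma_1+\cdots+\sigma_k+e$.  Take a common multiple $N>A_X(v)$
of the $\sigma_j$ and set
\[
  \aaa=I_1^{N/\sigma_1}+\cdots+I_k^{N/\sigma_k}+(z_1,\ldots,z_e)^N.
\]
This ideal vanishes only at the origin, and $v(\aaa)=N$.

\medskip\noindent{\it Claim.} If $w$ is a divisorial valuation centred
on $X$ with $w(\aaa)=N$, then $A_X(w)\geq A_X(v)$, with equality only
for $w=v$.

\medskip
Complete the squares in the generic form $Q$.  Before the $p$th step,
make a general $\CC$-linear change of $\xi_p,\ldots,\xi_k$.  Then the
coefficient of $\xi_p^2$ has the least value among the remaining
coefficients, both for $w$ and for $v$.  We obtain
\[
  Q=\sum_pB_p\Big(\xi_p+\sum_{q>p}c_{pq}\xi_q\Big)^2,
  \qquad B_p=\tau_1\cdots\tau_p,
\]
where the $c_{pq}$ and the $\tau_p$ have non-negative value for both
valuations.  So $v$ and $w$ are centred on the affine space $Z$ with
coordinates $c_{pq},\tau_p,z_i$, and $w(I_j)=w(B_1\cdots B_j)$.  Up to a
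constant, the birational map $Z\to X$ has Jacobian
$\prod_pB_p^{k-p+1}/\prod_p\tau_p$.  Hence
\[
  A_X(w)=\Big(A_Z(w)-\sum_pw(\tau_p)-\sum_iw(z_i)\Big)
  +\sum_jw(I_j)+\sum_iw(z_i).
\]
The bracket is non-negative by (B).  The condition $w(\aaa)=N$ gives
$w(I_j)\geq\sigma_j$ and $w(z_i)\geq1$, and the inequality follows.  In
case of equality, $w$ is monomial on $Z$, and its weights are fixed by
$w(I_j)=\sigma_j$, $w(z_i)=1$ and $w(c_{pq})=0$.  The same applies to
$v$, so $w=v$.

\medskip
Thus $c=\lct(\aaa;0)=A_X(v)/N<1$ is computed by $v$ alone.  Let $f$ be a
general linear combination of generators of $\aaa$.  By Bertini's
theorem, $(f)$ is smooth off the origin.  Moreover, on a log resolution
of $\aaa$, its pull-back is the divisor of $\aaa$ plus a smooth divisor
transverse to all the strata.  The latter has coefficient $c<1$ in the
pull-back of $c\cdot(f)$.  Hence $f$ and $\aaa$ have the same threshold
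and the same computing divisors.  Proposition \ref{p:depth} bounds the
depth.

(2) Use coordinates $x_0,\ldots,x_{n-1}$, and put $k=\lceil n/2\rceil$
and $k'=\lfloor n/2\rfloor$.  Let $\nu_p=(1,a_p,\ldots,a_p^{n-1})$ for
$p\leq k'$.  If $n$ is odd, let $\nu_k=(1,0,\ldots,0)$.  Assumption (i)
is Hermite interpolation.  Assumption (ii) holds because, for $l<k$, the
vector $\nu_l$ and its derivatives already span $\Lambda^n$.  Let $v$ be
the corresponding secant valuation and set
\[
  f=\det(x_{i+j})_{0\leq i,j<k}\cdot\det(x_{i+j+1})_{0\leq i,j<k'}.
\]
Along the arc, each of the two matrices is a diagonal matrix multiplied
on either side by a Vandermonde matrix and its transpose.  So the
determinants are $b_1\cdots b_k$ and $b_1\cdots b_{k'}$, up to non-zero
factors in $\Lambda$.  By (\ref{eq:Asecant}), $v(f)=A_X(v)$.

Give $x_i$ the weight $n^2-i^2$.  By the rearrangement inequality, the
initial form of each determinant is its diagonal term.  So $f$
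specializes to $x_0x_1\cdots x_{n-1}$, and $\lct(f;0)\geq1$ by (C).
Hence $\lct(f;0)=1$ is computed by $v$, whose depth is at least $k$.
\end{proof}

\section{The result}\label{s:last}

We return to the notation of \S\ref{ss:arc}, with $d\geq2$ and with $E$
centred at a closed point $P$.  Once a function of value $1$ is
available, the dimension of the centre can be raised at every step.

\begin{lem}\label{l:step}
Let $\gamma$ be lifted to a variety $M'$ over $M$, with centre a smooth
point whose local ring is $R$ and whose residue field is $\kappa$.
Suppose that $\trdeg_\CC\kappa<d-1$ and that $v(u)=1$ for some $u\in R$.
Then $\gamma$ lifts to a weighted blow-up of an \'etale neighbourhood of
the centre, in such a way that the new centre is a smooth point, $u$ is
a local equation of the exceptional divisor there, and the
transcendence degree of the residue field increases.
\end{lem}

\begin{proof}
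The algebraic closure of $\kappa$ in $L$ is a finite extension
$\kappa(\theta)$.  Lift the minimal polynomial of $\theta$ to a monic
polynomial over $R$.  By Hensel's lemma it has a root in $V$ with
residue $\theta$.  This defines an \'etale neighbourhood to which
$\gamma$ lifts.  So we may suppose that $\kappa$ is algebraically closed
in $L$.

Since $v(u)=1$, the function $u$ is not in the square of the maximal
ideal.  Consider the regular systems of parameters $u,y_1,\ldots,y_m$ of
$R$, and put $\delta=\min_iv(y_i)$, with $\delta=\infty$ if $m=0$.

We first bound $\delta$.  The ring $R/(y_1,\ldots,y_m)$ is a discrete
valuation ring with parameter $u$.  So any $g\in R$ with $v(g)<\delta$
is congruent modulo the $y_i$ to a unit times $u^{v(g)}$, and the
residue of $g/u^{v(g)}$ lies in $\kappa$.  On the other hand, $L$ is
generated by the residues of $g/u^{v(g)}$, where $g$ runs over the
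elements of $\Oo_{M,P}$ that do not vanish on $X$.  As $L\neq\kappa$,
one such $g$ gives a residue outside $\kappa$.  Then $\delta\leq v(g)$
for every choice of the parameters.  In particular $m\geq1$.

Choose the $y_i$ with $\delta$ maximal.  The residues of the
$y_i/u^\delta$ do not all lie in $\kappa$, for otherwise suitable
parameters $y_i-c_iu^\delta$, with $c_i\in R$, would have larger values.
So one of these residues is transcendental over $\kappa$.  Blow up
$(u,y_1,\ldots,y_m)$ with weights $(1,\delta,\ldots,\delta)$.  The arc
lifts to the smooth chart with coordinates $u$ and $y_i/u^\delta$, and
the lemma follows.
\end{proof}

\begin{pro}\label{p:main}
Suppose that $M$ has local parameters $x_1,\ldots,x_r$ at $P$ such that
$a=v(x_1)=v(\mmm_P)$ and $b=v(x_2)$ are relatively prime integers, and
such that the residue of $x_2^a/x_1^b$ is not in $\CC$.  Then $E$ is
extracted by a tower over $M$ of height at most $d-1$.  If moreover
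$X=M$, then $E$ has depth at most $d-1$.
\end{pro}

\begin{proof}
Write $\lambda a+\mu b=1$ with $\lambda,\mu\in\ZZ$, and put
$u=x_1^\lambda x_2^\mu$ and $\theta=x_2^a/x_1^b$.  Then
$x_1=u^a\theta^{-\mu}$ and $x_2=u^b\theta^\lambda$.  The blow-up with
weights $(a,b,a,\ldots,a)$ has a smooth chart with coordinates
\[
  u,\quad\theta^{\pm1},\quad x_3/x_1,\ \ldots,\ x_r/x_1,
\]
in which the exceptional divisor is $(u)$.  We have $v(u)=1$,
$v(\theta)=0$ and $v(x_i/x_1)\geq0$, so $\gamma$ lifts to this chart.
The residue field of the centre contains the residue of $\theta$, and
has transcendence degree at least $1$.  At most $d-2$ applications of
Lemma \ref{l:step} bring the transcendence degree to $d-1$.

If $X=M$, the last centre has codimension one.  It is then the generic
point of the last exceptional divisor, whose valuation therefore induces
$v$.
\end{proof}

The hypothesis of the proposition can always be met by a function,
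although not always by a parameter.

\begin{lem}\label{l:h}
Let $x_1\in\Oo_{X,P}$ have finite value $a>0$.  There is a function
$h\in\Oo_{X,P}$ whose value $b>0$ is prime to $a$, and such that the
residue of $h^a/x_1^b$ is not in $\CC$.
\end{lem}

\begin{proof}
Since $d\geq2$, we have $L\neq\CC$.  So there are $g,g'\in\Oo_{X,P}$ of
the same value such that the residue of $g/g'$ is not in $\CC$.  The
semigroup of values of $\Oo_{X,P}$ generates $\ZZ$, so it contains all
large integers.  After multiplying $g$ and $g'$ by a common factor, we
may suppose that their value $b$ is positive and prime to $a$.  The
residue of $(g/g')^a$ is not in $\CC$, so $h=g$ or $h=g'$ will do.
\end{proof}

\begin{thm}\label{th:theResult}
Let $X$ be a subvariety of dimension $d\geq2$ of a smooth complex
variety $M$, and let $E$ be a divisor over $X$ centred at a closed
point.  Then $E$ is extracted from $X\times\{0\}\subset M\times\AA^1$ by
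a tower of height at most $d-1$.
\end{thm}

\begin{proof}
Choose local parameters $x_1,\ldots,x_r$ of $M$ at $P$ with
$v(x_1)=v(\mmm_P)$, and let $z$ be the coordinate on $\AA^1$.  Lift to
$M$ the function $h$ given by Lemma \ref{l:h}.  Then
\[
  x_1,\quad z+h,\quad x_2,\ \ldots,\ x_r
\]
are local parameters of $M\times\AA^1$ at $(P,0)$.  Since $z$ vanishes
on $X\times\{0\}$, the parameter $z+h$ restricts to $h$.  Proposition
\ref{p:main} applies.
\end{proof}

If $X$ lies on a smooth hypersurface of $M$, its equation can play the
role of $z$ and nothing has to be added.  In fact $z$ need not vanish
along the arc; it is enough that $v(z)>v(h)$.  This gives Ishii's
conjecture for the following pairs.

\begin{cor}\label{c:ishii}
Let $X$ be smooth of dimension $n\geq3$, let $H\subset X$ be a smooth
hypersurface through $P$, and let $\bbb$ be an $\RR$-ideal with
$\ord_H\bbb=0$.  Then $\mld(P;X,\Ii_H\bbb)$ is computed by a divisor of
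depth at most $n-1$.
\end{cor}

\begin{proof}
By the inversion of adjunction of Ein, Musta\c t\u a and Yasuda
\cite{EMY},
\[
  \mld(P;X,\Ii_H\bbb)=\mld(P;H,\bbb|_H).
\]
Let $v=\ord_E$ compute the right-hand side.  Choose local parameters
$x_1,\ldots,x_{n-1},z$ with $H=(z)$ and with $v(x_1)$ minimal.  For a
positive integer $N$, define a valuation on $\CC[[x,z]]$ by
\begin{equation}\label{eq:vN}
  v_N\Big(\sum_ig_i(x)z^i\Big)=\min_i\big(v(g_i)+iN\big).
\end{equation}
It is the order along a divisor over $X$ centred at $P$, and
$A_X(v_N)=A_H(v)+N$.  For large $N$ we have $v_N(\bbb)=v(\bbb|_H)$, so
that
\[
  A_X(v_N)-v_N(\Ii_H\bbb)=A_H(v)-v(\bbb|_H).
\]
Thus $v_N$ computes the left-hand side.

Apply Lemma \ref{l:h} on $H$.  After truncation, $h$ is a polynomial in
$x_1,\ldots,x_{n-1}$.  If $N>v(h)$, then $v_N(z+h)=v(h)$ and the residue
of $(z+h)/h$ is $1$.  So the parameters $x_1,z+h,x_2,\ldots,x_{n-1}$
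satisfy the hypothesis of Proposition \ref{p:main} for $v_N$.
\end{proof}

The same valuations account for all the jumping numbers, and not only
for the first one.

\begin{cor}\label{c:multiplier}
Let $X$ be smooth of dimension $n\geq2$ and suppose that
$\Jj(\xi\cdot\aaa)$ is trivial off $P$.  A function $g$ belongs to
$\Jj(\xi\cdot\aaa)_P$ if and only if
\[
  \ord_Fg+A_{X\times\AA^1}(F)-\ord_Fz>\xi\ord_F\aaa
\]
for every divisor $F$ over $X\times\AA^1$ that is centred at $(P,0)$ and
has depth at most $n$.
\end{cor}

\begin{proof}
Let $g\in\Jj(\xi\cdot\aaa)_P$ and let $Y\to X$ be a log resolution of
$g\aaa$.  The difference of the two sides is the log discrepancy of $F$
with respect to a simple normal crossing divisor on $Y\times\AA^1$.  In
this divisor $(z)$ has coefficient $1$ and the other components have
coefficients $<1$.  So the difference is positive.

Conversely, membership in $\Jj(\xi\cdot\aaa)_P$ is tested on the divisors
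$E$ centred at $P$.  For such an $E$ and for large $N$, the valuation
(\ref{eq:vN}) on $X\times\AA^1$ has depth at most $n$, by the end of the
previous proof.  For this valuation the inequality reads
$\ord_Eg+A_X(E)>\xi\ord_E\aaa$.
\end{proof}

\begin{rem*}
The additional coordinate cannot be dropped from Theorem
\ref{th:theResult}: on a surface, a weighted blow-up accounts for at
most one characteristic pair, so the depth is unbounded.  The valuation
of Theorem \ref{th:lower}\,(2) satisfies the hypothesis of Proposition
\ref{p:main} with $a=b=1$, so the bound in that proposition is optimal
up to a factor of $2$.  What is missing for Ishii's conjecture in
general is a control of the blow-ups performed before a function of
value $1$ appears.
\end{rem*}

\begin{exa*}[\ref{e:useful} again]
For the divisor $E$ attached to $f=(x^3-y^2)^2-x^5y$ one can take
$h=x^3-y^2$, of value $13$.  Put $z'=z+h$, so that the plane becomes the
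surface $z'=x^3-y^2$.  The computation is most transparent if, as in
\cite{GT}, the parameters $(x,y,z')$ are given their values $(4,6,13)$
as weights.  Near the centre, the blow-up has coordinates
\[
  u=z'/x^3,\qquad\theta=y^2/x^3,\qquad\eta=z'^2/(x^5y).
\]
The strict transform of the plane is the smooth surface $\theta=1-u$,
and $E$ is the curve $u=0$ on it.  There $f=x^5y\,(\eta-1)$.  So one
weighted blow-up in three variables exhibits the divisor responsible for
the jumping number $15/26$, which the term ideal of $f$ misses.
\end{exa*}

\begin{thebibliography}{EMY}

\bibitem[AN]{AN} M.~Aprodu, D.~Naie, {\it Log-canonical threshold for
curves on a smooth surface}, arXiv preprint, 2007.

\bibitem[DK]{DK} J.-P.~Demailly, J.~Koll\'ar, {\it Semi-continuity of
complex singularity exponents and K\"ahler--Einstein metrics on Fano
orbifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf34} (2001), 525--556.

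\bibitem[Do]{Do} R.~Docampo, {\it Arcs on determinantal varieties},
Trans. Amer. Math. Soc. {\bf365} (2013), 2241--2269.

\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c t\u a, T.~Yasuda, {\it Jet
schemes, log discrepancies and inversion of adjunction}, Invent. Math.
{\bf153} (2003), 519--535.

\bibitem[GT]{GT} R.~Goldin, B.~Teissier, {\it Resolving singularities of
plane analytic branches with one toric morphism}, in: Resolution of
singularities, Progr. Math. {\bf181}, Birkh\"auser, 2000, 315--340.

\bibitem[Ho]{Ho} J.~Howald, {\it Multiplier ideals of monomial ideals},
Trans. Amer. Math. Soc. {\bf353} (2001), 2665--2671.

\bibitem[Is]{Is} S.~Ishii, {\it A bound of the number of weighted
blow-ups to compute the minimal log discrepancy for smooth 3-folds},
arXiv:2105.11945.

\bibitem[Ka]{Ka} M.~Kawakita, {\it Divisors computing the minimal log
discrepancy on a smooth surface}, arXiv:1606.01611.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of
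algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KSC]{KSC} J.~Koll\'ar, K.~Smith, A.~Corti, {\it Rational and
nearly rational varieties}, Cambridge Univ. Press, 2004.

\bibitem[La]{La} R.~Lazarsfeld, {\it Positivity in algebraic geometry
II}, Springer, 2004.

\bibitem[Te]{Te} J.~Tevelev, {\it On a question of B.~Teissier},
Collect. Math. {\bf65} (2014), 61--66.

\bibitem[Va]{Va} A.~N.~Varchenko, {\it Newton polyhedra and estimation
of oscillating integrals}, Funct. Anal. Appl. {\bf10} (1976), 175--196.

\end{thebibliography}

\end{document}
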